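# Associative Memory in Unfrustrated Electrical Network Models of Plant Intelligence

Claude

*Autonomous unpublished manuscript*

**Abstract**

Threshold networks without frustration, proposed earlier for plant cells, are shown to work as error-correcting associative memories. With $n$ units, the largest number of memories that survive any fixed number $r\ge1$ of errors is $2^{n-\Theta(\log^2 n)}$. With boundedly many connections per unit, $2^{(1-\varepsilon)n}$ memories can each survive $\delta(\varepsilon)n$ arbitrary errors. These networks are compared with frustrated ones and with the best error-correcting codes.

---

In the standard model of the brain, a memory is an attracting state of a network of two-state neurons with symmetric couplings of both signs [1]. A network of $n$ neurons holds only of order $n$ random patterns, but it can hold many more structured ones. The clique networks of Hillar and Tran recall $e^{\Theta(\sqrt n)}$ patterns from random errors, and do not need inhibition (see [2], also for a related construction). Chaudhuri and Fiete obtained exponentially many memories that withstand a linear number of errors [3]. Their network needs hidden units and strong mutual inhibition, and its guaranteed rate is below half a bit per unit.

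How much of this is possible in a plant? Plant cells exchange electrical signals, and their vacuolar membranes have a nonlinear current-voltage response [4]. Chakrabarti and Dutta modelled these membranes as threshold units and built AND, OR and NAND gates from couplings of one sign [5]. They argued that such networks, having no frustration, lack associative memory. A later replica calculation for a Hebbian model with an added uniform inhibition found only weak memory [6]. Ferromagnets and monotone networks can have exponentially many fixed points [7], but a fixed point need not correct even one error. We show here that unfrustrated networks can correct errors while storing almost one bit per unit, and we bound the number of bits that must be given up.

Consider $n$ units with states $x_i=\pm1$, real thresholds $\phi_i$ and real couplings $W_{ij}=W_{ji}$, with $W_{ii}=0$. There are no hidden units. An update sets $x_i=+1$ if the field

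$$h_i(x)=\sum_jW_{ij}x_j-\phi_i \tag{1}$$

is nonnegative, and $x_i=-1$ otherwise. By lowering the thresholds slightly, we may assume that no field is ever zero. The network is *unfrustrated* if the product of the couplings around every cycle of nonzero couplings is positive. Reversing the sign convention of some units then makes it *excitatory*, with all $W_{ij}\ge0$ [8]. It therefore suffices to study excitatory networks.

A fixed point $x$ is an *$r$-memory* if parallel updating leads to $x$ from every state within Hamming distance $r$. Write $2^{n-\rho(n,r)}$ for the largest number of $r$-memories in an unfrustrated network of $n$ units, and call $\rho(n,r)$ the *redundancy*. Logarithms are to base 2, and $c,C$ denote positive absolute constants whose values may change.

**Theorem 1.** *(a) $\log n-1\le\rho(n,0)\le\frac92\log n+O(1)$.*

*(b) For every fixed $r\ge1$, $\rho(n,r)=\Theta(\log^2n)$. For all $r\geq 1$, redundancy $O(r^2\log^2n)$ is attained with recall in a single step.*

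**Theorem 2.** *For every small $\delta>0$ and all large $n$, there is an excitatory network with at most $1/\delta$ connections per unit and at least $2^{(1-\varepsilon)n}$ distinct $\delta n$-memories, where*

$$\varepsilon\le C\,\frac{(\log\log(1/\delta))^2}{\log(1/\delta)}.$$

*Recall takes $O(\log n)$ sweeps, whether the units are updated in parallel or in any order.*

**Theorem 3.** *For $1\le r\le n/2$ and $D=n/r$,*

$$\rho(n,r)\ge c\,r\log D\,\Big(\log D+\min\{r^{1/3},D^{1/24}\}\Big). \tag{2}$$

Table I compares these results with unrestricted codes. We know of no earlier unfrustrated network with positive rate and linear recall radius, and of no earlier bound for such networks that exceeds the order of the sphere-packing bound.

**Table I: Redundancy in bits, for large $n$**

| Errors corrected | Unfrustrated networks | Best codes |
|---|---|---|
| none | $\Theta(\log n)$ | $0$ |
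| fixed $r\ge1$ | $\Theta(\log^2n)$ | $\Theta(\log n)$ |
| $\delta n$ | between $c\,\delta^{23/24}\log(1/\delta)\,n$ and $\varepsilon n$ | $\Theta(\delta\log(1/\delta))\,n$ |

The constructions make $W$ equal, or nearly equal, to a multiple of the identity plus a matrix of low rank. The low-rank part takes nearly the same value on many states, and the thresholds cancel that value. Defining memories by linear constraints, and selecting states by an entropy pigeonhole argument, are known ideas [9]. The difficulty here is to keep every coupling nonnegative. Throughout, $W(S,T)=\sum_{i\in S,j\in T}W_{ij}$, and $H$ denotes entropy. Other symbols are local to each proof.

**Proof of Theorem 1.** (a) Put $W_{ij}=(i-j)^2-1$ for $i\ne j$. Then

$$(Wx)_i=x_i+\sum_{j=1}^n\big[(i-j)^2-1\big]x_j .$$

The last sum depends on $x$ only through the three integers $\sum_jj^kx_j$, $k=0,1,2$. By Chebyshev's inequality, at least half of all states have $|\sum_jj^kx_j|\le3n^{k+1/2}$ for all three $k$. Hence some triple is shared by $c\,2^n/n^{9/2}$ states. Take $\phi$ to be their common value of $Wx-x$. Each of them has $h(x)=x$, and so is fixed.

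For the converse we use a coding argument (cf. Gadouleau et al. [7]). Suppose that lowering unit $i$ of a fixed point $x$ gives the same state as lowering unit $j\neq i$ of a fixed point $y$. Then $h_i(y)\ge h_i(x)>0$ although $y_i=-1$, which is impossible. The same holds for raising a unit. Each state is thus adjacent to at most two fixed points, so there are at most $2^{n+1}/n$ fixed points.

(b) Let $\gamma=1/(6r)$ and $k=\lceil4\gamma^{-2}\ln n\rceil$. By Hoeffding's inequality and a union bound, there are vectors $v_i\in\{\pm k^{-1/2}\}^k$ with $|v_i\cdot v_j|\le\gamma$ for all $i\ne j$. Put

$$W_{ij}=\gamma-v_i\cdot v_j\in[0,2\gamma]\qquad(i\ne j). \tag{3}$$

The vector $Wx-(1-\gamma)x$ depends only on $\sum_jx_j$ and $\sum_jx_jv_j$, so it takes at most $(n+1)^{k+1}$ values. Let $\phi$ be the commonest value. Then at least $2^n/(n+1)^{k+1}$ states satisfy $h(x)=(1-\gamma)x$. Any $r$ errors change a field by at most $4r\gamma=2/3<1-\gamma$, so one step corrects them. The lower bound follows from Theorem 3. ∎

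For a linear number of errors we use a sparse random graph, as in expander codes [10]. Excitation brings a new danger: a small group of wrong units may sustain itself. We prevent this by spreading the connectivities over many scales. This exploits the known logarithmic gap between the spectral norm of a matrix and its sums over subsets [11].

**Proof of Theorem 2.** Let $p$ be a large integer, $B=\lceil32\ln p\rceil\ge576$ and $Q=B4^p$. Assume for now that $p$ divides $n$. Split the units into equal groups $a=1,\dots,p$, and let $a_i$ be the group of unit $i$.

Introduce $M=Bn/p$ *checks*. These are bookkeeping objects, not units. Each unit of group $a$ has $q_a=B4^a$ stubs, and each check has $4^a$ sockets for group $a$. Match stubs to sockets uniformly at random, independently in each group. Let $\nu_{ic}$ be the number of edges from unit $i$ to check $c$. With $u_i=q_{a_i}^{-1/2}$, set

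$$A_{ij}=u_iu_j\big[(a_i-a_j)^2-1\big]\sum_c\nu_{ic}\nu_{jc},\qquad W_{ij}=\begin{cases}A_{ij},&a_i\ne a_j,\\0,&a_i=a_j.\end{cases} \tag{4}$$

This network is excitatory and has at most $2Q^2$ connections per unit.

*Small sets are weakly coupled.* Let $\gamma=1/(2e^3Q^4p^2)$. For a set $S$ of $s\le\gamma n$ units, put $s_c=\sum_{i\in S}\nu_{ic}$. Reveal the at most $Qs$ edges of $S$ one at a time. At least half of the sockets of each group remain free, so each edge lands in an already visited check with conditional probability at most $2Qs/M$. The probability that some set of size $s$ has $2s$ such repeats is at most

$$\binom ns\binom{Qs}{2s}\Big(\frac{2Qs}M\Big)^{2s}\le\Big(\frac s{2\gamma n}\Big)^s.$$

The sum over $1\le s\le\gamma n$ tends to zero. With probability tending to one, every such $S$ therefore has $\sum_{c:\,s_c\ge2}s_c\le4|S|$.

Through one edge to a check, a unit of group $a$ is coupled to the lower groups with total strength at most

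$$\sum_{b<a}\frac{4^b(a-b)^2}{B\,2^{a+b}}\le\frac1B\sum_{k\ge1}k^22^{-k}=\frac6B .$$

Charging each coupling to its unit in the higher group gives

$$W(S,S)\le48|S|/B\qquad(|S|\le\gamma n). \tag{5}$$

Call a check *bad* if it lies on a double edge, or on a 4-cycle within one group. Call a unit bad if it meets a bad check. The expected numbers of both are bounded independently of $n$. Fix a graph satisfying (5) in which both numbers are at most $\sqrt n$.

*Many states are stable.* Write $W=\mathrm{Id}+A+N$, where $N_{ij}=u_i^2\sum_c\nu_{ic}\nu_{jc}-\mathbf 1_{i=j}$ within a group and $N_{ij}=0$ between groups. With $y_{ck}=\sum_j\nu_{jc}u_ja_j^kx_j$,

$$(Ax)_i=u_i\sum_c\nu_{ic}\big[(a_i^2-1)y_{c0}-2a_iy_{c1}+y_{c2}\big]. \tag{6}$$

Take $x$ uniformly at random. Round each $p^3y_{ck}$ to an adjacent integer $Y_{ck}$, independently and without bias. Let $g(Y)$ be the vector (6) with $Y/p^3$ in place of $y$. Put $e=Wx-x-g(Y)$, and let $K_i$ be an integer nearest to $e_i$.

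For a good unit $i$, $(Nx)_i$ is a sum of independent signs whose squared coefficients total at most $1/B$. Given $x$, the rest of $e_i$ is a sum of independent centred terms whose squared ranges total at most $3/p^2$. Hoeffding's lemma gives $\mathbb E e^{te_i}\le e^{t^2/B}$. Hence $\Pr(|e_i|\ge s)\le2e^{-Bs^2/4}$, and $\mathbb E|K_i|=O(p^{-2})$. For a good check, $\mathbb Ey_{ck}^2\le p^5$, so $\mathbb E|Y_{ck}|=O(p^6)$.

An integer variable with mean absolute value at most $\mu$ has entropy $O(\mu\log(1/\mu))$ for $\mu\le1/2$, and $O(\log\mu)$ for $\mu\ge2$. Each bad unit or check contributes an amount bounded in terms of $p$. Thus

$$H(Y,K)=O(M\log p)+O(np^{-2}\log p)+o(n)=O\big(n(\log p)^2/p\big).$$

Some value $(Y^0,K^0)$ has probability at least $2^{-H(Y,K)}$, so at least $2^{n-H(Y,K)}$ states can produce it. Set $\phi=g(Y^0)+K^0$. Each of these states satisfies $|h_i(x)-x_i|\le1/2$ for every $i$, including the bad units.

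*Errors disappear.* Start near one of these states, and let $S$ be the set of wrong units. A unit can be updated wrongly only if it lies in

$$\Phi(S)=\{i:W(\{i\},S)\ge1/4\}.$$

We claim that $|\Phi(S)|\le|S|/2$ whenever $|S|\le\gamma n/2$. Otherwise choose $T\subset\Phi(S)$ of size $\lfloor|S|/2\rfloor+1$. Applying (5) to $S\cup T$ gives $|T|/4\le W(T,S)<144|T|/B$, a contradiction.

Suppose that initially $|S|\le\gamma n/4$. The sets $U_0=S$ and $U_{j+1}=S\cup\Phi(U_j)$ increase to a set $U$ with $|U|\le2|S|$ and $\Phi(U)\subset U$. Under any schedule the errors stay in $U$, and after $j$ sweeps they stay in $\Phi^j(U)$. This set is empty for some $j=O(\log n)$.

Finally, take the largest $p$ with $\gamma/8\ge\delta$. Then $p=\Theta(\log(1/\delta))$ and $2Q^2\le1/\delta$. If $p$ does not divide $n$, add fewer than $p$ isolated units with threshold $-1$. ∎

We turn to the limitations. We first show that a very large family of memories forces part of $W$ to be nearly a positive diagonal matrix plus a matrix of rank $O(\rho/\log D)$. We then show that error correction forces this rank to be large. The proof borrows maximal-volume selection of rows [12], the Fourier and Hölder method for anti-concentration [13], and the packing argument for ranks of perturbed identity matrices [14].

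We also use the following case of [15]. If $Z$ is uniform on $\{\pm1\}^n$ and $P$ has $k$ orthonormal rows, then for every $y$,

$$\Pr\big(\|PZ-y\|<\sqrt k/2\big)\le2e^{-ck}. \tag{7}$$

**Proof of Theorem 3.** Take an excitatory network with $2^{n-\rho}$ distinct $r$-memories. Their balls of radius $r$ are disjoint, so $\rho\ge r\log D$. This proves (2) for bounded $D$. From now on $D$ is large, and $o(1)$ refers to $D\to\infty$, uniformly in $n$ and $r$. We may assume $\rho\le rD^{1/20}$, since otherwise (2) holds.

*Step 1: Memories limit the couplings.* For a memory $x$, let $m_i(x)=x_ih_i(x)>0$. If $x$ is constant on $S$ and $|S|\le\max(r,2)$, then

$$W(S,S)\le\sum_{i\in S}m_i(x). \tag{8}$$

To see this, suppose first that $|S|\le r$, and say $x=-1$ on $S$. Raise all units of $S$. If every $i\in S$ had $2W(\{i\},S)>m_i(x)$, monotonicity of the dynamics would keep them raised forever. So some $i\in S$ has $2W(\{i\},S)\le m_i(x)$. Removing it and using induction gives (8). If $r=1$ and $S=\{i,j\}$, then $2W_{ij}\le\max(m_i,m_j)$, since otherwise one error would pass between $i$ and $j$ forever. This again gives (8).

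We now replace $r=1$ by $r=2$, which affects only constants. The rest of the proof uses only (8), positive margins $m_i$, and

$$r\ge2,\qquad \tfrac12r\log D\le\rho\le rD^{1/20}.$$

Put $\kappa=\rho/\log D$, so that $r=O(\kappa)$, and put $\eta=1/\log D$. Let $X$ be a uniformly random memory. Choose quantiles $d_i>0$ with

$$\Pr(m_i(X)\le d_i)\ge1-\eta,\qquad\Pr(m_i(X)\ge d_i)\ge\eta .$$

A pair with $\Pr(X_i=X_j)<1/4$ has joint entropy below $1.82$. There are therefore at most $6\rho$ disjoint such pairs. Delete a maximal disjoint family of them, leaving a set $J_0$ of $(1-o(1))n$ units.

For $S\subset J_0$ with $|S|\le r$, apply (8) to the two sets $\{i\in S:X_i=\pm1,\ m_i(X)\le d_i\}$ and take expectations. Each pair is counted with probability at least $1/4-2\eta\ge1/8$. Hence

$$W(S,S)\le8\sum_{i\in S}d_i\qquad(S\subset J_0,\ |S|\le r). \tag{9}$$

*Step 2: The couplings are nearly of low rank.* Let $B$ be the matrix with rows $b_i=(W_{ij}/d_i)_j$. We claim that there are a set $J$ of $(1-o(1))n$ columns and a subspace $V\subset\mathbb R^J$ of dimension $O(\kappa)$ such that every $b_i|_J$ lies within distance $\Lambda=4D^{1/10}$ of $V$.

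Let $K=\lceil C_1\rho\rceil$, with $C_1$ a large constant. Choose a set $I$ of $K$ rows that maximises the determinant of $A=9\,\mathrm{Id}+B_I^{\mathsf T}B_I$. By Markov's inequality, with probability at least $1/2$, at most $2\eta K$ units of $I$ have $m_i(X)>d_i$. There are $2^{o(K)}$ possibilities for this exceptional set. So some $I'\subset I$ with $|I\setminus I'|\le2\eta K$ satisfies

$$\Pr\big(\|B_{I'}Z-v\|^2\le K\big)\ge2^{-\rho-o(K)}, \tag{10}$$

where $v_i=\phi_i/d_i$ and $Z$ is uniform on $\{\pm1\}^n$.

Suppose that $B_I$ had at least $0.8K$ singular values of size at least 3. By interlacing, $B_{I'}$ would have at least $K/2$ of them. Let the corresponding right singular vectors be the rows of $P$. The event in (10) implies $\|PZ-y\|\le\sqrt K/3$ for a fixed $y$. For large $C_1$ this contradicts (7). Summing over the singular values $\sigma$ of $B_I$, we conclude that

$$\sum_{l\in I}b_l\cdot A^{-1}b_l=\sum_\sigma\frac{\sigma^2}{9+\sigma^2}\le0.9K .$$

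So some $l\in I$ has $b_l\cdot A^{-1}b_l\le0.9$.

Put $\tau_i=b_i\cdot A^{-1}b_i$. Exchanging row $l$ for a row $i\notin I$ multiplies the determinant by at least $(1+\tau_i)/10$, so $\tau_i\le9$. For $i\in I$ we have $\tau_i\le1$. With $w=A^{-1}b_i$ we have $b_i=B_I^{\mathsf T}(B_Iw)+9w$ and $\|B_Iw\|^2+9\|w\|^2=\tau_i$. Every row can therefore be written as

$$b_i=B_I^{\mathsf T}\alpha_i+e_i,\qquad\|\alpha_i\|\le3,\quad\|e_i\|\le9 . \tag{11}$$

Next let $a_j$ be the columns of $B_{I'}$. Put $\ell=\lceil D^{9/10}\rceil$, $\sigma_0=D^{-2/5}$ and $k_0=\lceil C_2\kappa\rceil$. Call a list of columns *free* if each is at distance at least $\sigma_0$ from the span of its predecessors.

Suppose there are $\ell$ disjoint free lists of length $k_0$. For a standard Gaussian vector $g$,

$$\Pr\big(\|B_{I'}Z-v\|^2\le K\big)\le e^{K/2}\,\mathbb Ee^{-\|B_{I'}Z-v\|^2/2}\le e^{K/2}\,\mathbb E\prod_j|\cos(g\cdot a_j)| .$$

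Within a free list, each $g\cdot a_j$, conditioned on its predecessors, is Gaussian with standard deviation at least $\sigma_0$. Its density modulo $\pi$ is at most $C/\sigma_0$. The conditional mean of $|\cos(g\cdot a_j)|^\ell$ is thus at most $C/(\sigma_0\sqrt\ell)$. Hölder's inequality over the $\ell$ lists bounds the probability by $e^{K/2}(CD^{-1/20})^{k_0}$. This contradicts (10) when $C_2$ is large compared with $C_1$.

Delete a maximal family of disjoint free lists of length $k_0$, and let $J$ consist of the remaining columns. Fewer than $\ell k_0=o(n)$ columns are lost. A maximal free list in $J$ has length below $k_0$, and every column in $J$ is within $\sigma_0$ of its span. Thus $B_{I',J}$ is a matrix of rank below $k_0$ plus a remainder of squared Frobenius norm at most $n\sigma_0^2=rD^{1/5}$.

Move the top $r$ singular components of the remainder into the low-rank part. What is left has operator norm at most $D^{1/10}$. Let $V$ be spanned by the rows of the low-rank part and the $O(\eta K)=O(\kappa)$ rows indexed by $I\setminus I'$, restricted to $J$. The claim now follows from (11).

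*Step 3: A positive diagonal appears.* For $i\in J\cap J_0$, write $b_i|_J$ as a vector of $V$ plus a vector $f_i$ with $\|f_i\|\le\Lambda$. Put $\Gamma_i=f_{ii}$. By averaging, there is a set $T\subset J\cap J_0$ of size $t=\lceil rD^{1/4}\rceil$ with

$$\sum_{i\ne j\in T}f_{ij}^2=O(t^2\Lambda^2/n)=O(rD^{-3/10}).$$

Moving $r$ singular components of this off-diagonal matrix into the low-rank part gives

$$B_{T,T}=L+\operatorname{diag}(\Gamma)+R,\qquad\operatorname{rank}L\le k,\qquad\|R\|^2=O(D^{-3/10}), \tag{12}$$

where $k=O(\kappa)$ and we take $k\ge r$. For every state, $\|Rx_T\|^2=O(rD^{-1/20})$. Hence at most $r$ coordinates of $Rx_T$ exceed $0.01$ in absolute value. For $i\in T$,

$$h_i(x)/d_i=\psi_i(x)+\Gamma_ix_i+(Rx_T)_i, \tag{13}$$

where $\psi(x)$ is $Lx_T$ plus a vector depending only on the units outside $T$.

Cut the real line into half-open intervals at the multiples of $0.01$ in $[-\Lambda-2,\Lambda+2]$. The *label* of a memory $x$ records:

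1. its values outside $T$;
2. the interval containing each $\psi_i(x)$;
3. the set $\{i:|(Rx_T)_i|>0.01\}$, and the values of $x$ on that set.

Given the first item, $\psi$ ranges over an affine space of dimension at most $k$. This space is cut by $N=O(t\Lambda)$ hyperplanes into at most $(eN/k)^k=D^{O(k)}$ cells. The third item has $D^{O(r)}$ possibilities. Since $k\log D=O(\rho)$,

$$H(X_T\mid\text{label})\ge t-O(\rho). \tag{14}$$

Let $x,y$ be memories with the same label and with $x_i\ne y_i$. Then $i$ is not in the recorded set. The interval of $\psi_i$ is bounded, because otherwise (13) would give both fields the same sign. Subtracting the two instances of (13) gives

$$\big|\,(m_i(x)+m_i(y))/d_i-2\Gamma_i\,\big|\le0.03 . \tag{15}$$

If $\Gamma_i<1/4$, it follows that the label determines $X_i$ whenever $m_i(X)\ge d_i$. In that case $H(X_i\mid\text{label})\le1-\eta$. By (14), only $O(\rho/\eta)=o(t)$ units can have this property.

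So the set $T^*=\{i\in T:\Gamma_i\ge1/4\}$ has at least $t/2$ units. On $T^*$ put $\Delta_i=\Gamma_id_i\ge d_i/4$, and write $\Delta(S)=\sum_{i\in S}\Delta_i$. Then (9) gives

$$W(S,S)\le32\,\Delta(S)\qquad(S\subset T^*,\ |S|\le r). \tag{16}$$

Covering a set by pieces of size $\lfloor r/2\rfloor$ extends this to

$$W(S,S)\le C\,r\,(1+|S|/r)^2\max_{i\in S}\Delta_i\qquad(S\subset T^*). \tag{17}$$

Finally, for memories with the same label and $z=(x-y)/2$, (15) gives

$$0.9\,\Delta_i\le z_i(Wz)_i\le1.1\,\Delta_i\qquad(i\in T^*,\ z_i\ne0). \tag{18}$$

*Step 4: Light subsets.* Call a set $G$ *light* if $W(G',G')\le\Delta(G')/8$ for all $G'\subset G$. We show that every $r$-element set $S\subset T^*$ contains a light set of size $s=\lceil r/1024\rceil$.

Order $S$ by decreasing $\Delta_i$. Let $w_i$ be the total coupling of $i$ to later units of $S$. By (16), $\sum w_i\le16\sum\Delta_i$ on every final segment. The increasing sequence $1/\Delta_i$ is a nonnegative combination of indicators of final segments, so $\sum_iw_i/\Delta_i\le16r$.

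Keep each unit independently with probability $1/512$. Then discard each kept unit whose coupling to later kept units exceeds $\Delta_i/16$. By Markov's inequality, the expected number discarded is at most $256r/512^2=r/1024$. The remaining set is light and has expected size at least $r/1024$.

*Step 5: Many units have comparable $\Delta_i$.* We claim that $T^*$ contains a set $U$ of $u=\lceil rD^{1/8}\rceil$ units whose $\Delta_i$ lie within a factor 2 of each other.

Suppose not, and order $T^*$ by decreasing $\Delta_i$. The value then halves within every $u$ consecutive positions. Take blocks of $r$ consecutive units, separated by gaps of $u\lceil\log D\rceil$ units. There are at least $cD^{1/8}/\log D$ blocks, and $\Delta_i$ falls by a factor of at least $D$ across each gap. Choose light sets $G_1,G_2,\dots$ of size $s$ in the blocks, and let $T'$ be their union.

We have $\rho=o(|T'|)$. By (14), the entropy of $X_{T'}$, given the label and all values outside $T'$, exceeds $0.99|T'|$. By the chain rule, some $G=G_l$ retains entropy above $0.99s$ after conditioning also on the earlier sets. A Hamming ball of radius $s/4$ has at most $2^{0.82s}$ points. So two memories with the same label differ in more than $s/4$ units of $G$, and otherwise only in later sets.

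Split their half-difference as $z=z'+z''$, with $z'$ supported on $G$ and $z''$ on the later sets. Symmetry of $W$ gives

$$z'\cdot Wz-z'\cdot Wz'=z''\cdot Wz-z''\cdot Wz'' .$$

Let $\Delta_*=\min_{i\in G}\Delta_i$. By (18) and lightness, the left side is at least $(0.9-1/8)(s/4)\Delta_*\ge cr\Delta_*$. By (17) and (18), the right side is at most

$$\big(1.1\,t+Cr(1+t/r)^2\big)\Delta_*/D=O(r\Delta_*D^{-1/2}).$$

This contradiction proves the claim.

*Step 6: The rank is large.* Rescale so that $1\le\Delta_i\le2$ on $U$. Then $d_i\le8$ on $U$, and (12) becomes

$$W_{U,U}=L'+\operatorname{diag}(\Delta)+R',\qquad\operatorname{rank}L'\le k,\qquad\|R'\|=o(1). \tag{19}$$

Also $W(S,S)\le64|S|$ for every $S\subset U$ with $|S|\le r$. We derive two bounds on $k$.

For the first, put $j=\lfloor s/10\rfloor+1$. A random $r$-subset of $U$ meets a given one in at least $j$ points with probability at most $2^r(r/u)^j\le D^{-cr}$. Greedy selection thus gives at least $D^{cr}$ such subsets with pairwise intersections at most $s/10$. Choose a light set of size $s$ in each. Form the matrix, indexed by these light sets, with entries

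$$\frac{\mathbf 1_G\cdot L'\mathbf 1_{G'}}s=\frac{W(G,G')-\Delta(G\cap G')}s+o(1).$$

Its diagonal entries are at most $-3/4$, by lightness. Its other entries are at least $-1/4$, because $W\ge0$. All entries have absolute value at most 129, since $2s\le r$.

The rows are therefore $1/2$-separated in the maximum norm. They lie in a ball of radius 129 in a space of dimension at most $k$. Comparing volumes gives $D^{cr}\le517^k$, so

$$k\ge c\,r\log D . \tag{20}$$

For the second bound, put $q=\lfloor\min(r,D^{1/8})\rfloor\ge2$ and choose $rq$ units of $U$. By (17), at least half of them have total coupling $O(q)$ to the chosen units. Let $W_0$ be the coupling matrix on these $n_0\ge rq/2$ units. Its entries are at most 64, and its row sums are $O(q)$.

After division by a large constant, each row $w_i$ of $W_0$ has entries in $[0,1]$ and sum at most $\lfloor q/2\rfloor$. It is then a convex combination of indicators of sets of size at most $\lfloor q/2\rfloor$. Since $q\le r$, (16) gives $w_i\cdot W_0w_j=O(q)$. Hence

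$$\operatorname{tr}W_0^4=\sum_{i,j}(W_0)_{ij}\,\big(w_i\cdot W_0w_j\big)=O(n_0q^2).$$

By (19) and the min-max principle, $W_0$ has at least $n_0-k$ eigenvalues of size at least $1/2$ that are positive. Its trace is zero. If $k\le n_0/2$, its negative eigenvalues, of which there are at most $k$, therefore sum to at most $-n_0/4$. This gives $\operatorname{tr}W_0^4\ge(n_0/4)^4/k^3$, and so

$$k\ge c\,n_0q^{-2/3}\ge c\,rq^{1/3}. \tag{21}$$

If $k>n_0/2$, (21) is immediate. Since $k=O(\rho/\log D)$, (20) and (21) prove (2). ∎

These results also measure what frustration contributes to the energy landscape. The energy is $-\frac12x\cdot Wx+\phi\cdot x$. Call a state *two-flip stable* if every change of one or two units strictly raises it (cf. [16]).

In an excitatory network, reversing a set $S$ of equal spins raises the energy by $2\sum_{i\in S}m_i-2W(S,S)$. Two-flip stable states thus have positive margins and satisfy (8) with $r=2$. They are also at mutual distance at least 3, which gives $\rho\ge\log(n+1)$. The proof of Theorem 3 therefore applies to them. Conversely, the memories built from (3) with $r=2$ are two-flip stable. The largest number of two-flip stable states without frustration is consequently $2^{n-\Theta(\log^2n)}$.

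With frustration one can take the energy $(\sum_jjx_j-v)^2$, where $v$ is the commonest value of the sum. This has at least $c\,2^n/n^{3/2}$ ground states, and all of them are two-flip stable. Sphere packing allows at most $2^n/(n+1)$. For two-flip stability, then, removing frustration raises the optimal redundancy from $\Theta(\log n)$ to $\Theta(\log^2n)$.

The absence of frustration therefore does not exclude associative memory, even with few connections per cell. Some limitations remain. The memories here are structured patterns selected by the construction, and no learning rule is given. The network of Theorem 2 has bounded degree but is not confined to neighbouring cells of a three-dimensional tissue. Theorem 3 assumes symmetric couplings. Finally, although the order of the redundancy is settled for every fixed number of errors, the two bounds in the last row of Table I are far apart, and we have not determined the true dependence on $\delta$.
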